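\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\sgn}{sgn}

\title[Cauchy identities, trees and reflection groups]
{Generalized Cauchy identities, trees and reflection groups:
a cycle lemma and multidimensional arc-sine laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ordered trees counted by the generalized Cauchy
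identities converge to a multidimensional Brownian bridge marked with a
minimal factorization of a long cycle. The marked times follow an explicit
multidimensional arc-sine law.

We show that such a law, and a Cauchy identity which normalizes it, exist
for every element of every finite reflection group. The normalizing
constant is the number of minimal factorizations of the element times an
explicit product over its eigenvalues. The proof rests on a new cycle
lemma, also valid for every element of every finite reflection group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toy example}
We begin with two integrals which already show the shape of the general
answer.

\subsubsection{One mirror}
Let us divide the Cauchy identity
$\sum_{p+q=l}\binom{2p}{p}\binom{2q}{q}=2^{2l}$ by its right-hand side
and let $l\to\infty$. We obtain
\begin{equation}\label{eq:toy1}
\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\pi ,
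\end{equation}
the normalization of the arc-sine law. The integrand is proportional to
the density at the origin of a Brownian bridge at time $t$. We regard the
origin as the mirror of the reflection $x\mapsto-x$. The eigenvalue of this
reflection is $e^{2\pi i\theta}$ with $\theta=\frac12$, and we read the
right-hand side of \eqref{eq:toy1} as $2\pi\theta$.

\subsubsection{Two mirrors}
Take two lines through the origin of the plane, at an angle $\varphi$, and
ask a planar bridge to be on the first at time $t_1$ and on the second at
time $t_2>t_1$. An elementary integration gives
\begin{equation}\label{eq:toy2}
\iint\limits_{0<t_1<t_2<1}
\frac{dt_1\,dt_2}{\sqrt{t_1(1-t_2)\big(t_2-t_1+t_1(1-t_2)\sin^2\varphi\big)}}
=\frac{2\varphi(\pi-\varphi)}{\sin\varphi}.
\end{equation}
The product of the two reflections has eigenvalues $e^{2\pi i\theta_1}$,
$e^{2\pi i\theta_2}$ with $\theta_1=\varphi/\pi$ and $\theta_2=1-\theta_1$.
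The right-hand side of \eqref{eq:toy2} equals
$\frac1{2!}\prod_j 2\pi\theta_j/\sqrt{\sin\pi\theta_j}$. We shall see that
this expression remains correct in every dimension, provided that we
average over the factorizations of the product.

\subsection{How to generalize the arc-sine law?}
Let $W$ be a finite group generated by reflections of an $n$-dimensional
Euclidean space $V$. A \emph{root} is a unit normal to the mirror of a
reflection in $W$. For a root $\alpha$ we write
$\alpha(x)=\langle\alpha,x\rangle$.

A factorization $w=\tau_1\cdots\tau_r$ into reflections of $W$ is
\emph{reduced} if the corresponding roots $\alpha_1,\dots,\alpha_r$ are
linearly independent. These are exactly the shortest factorizations
\cite{Carter}; we denote their set by $\Red(w)$. The $k$-th \emph{Hurwitz
move} replaces the pair $(\tau_k,\tau_{k+1})$ by
$(\tau_{k+1},\tau_{k+1}\tau_k\tau_{k+1})$. A set $\OO\subseteq\Red(w)$ is
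\emph{stable} if it is preserved by all Hurwitz moves. The main example is
$\OO=\Red(w)$.

We call $w$ \emph{elliptic} if it fixes no nonzero vector. Its reduced
factorizations then have length $n$, and we write its eigenvalues as
\[
e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n},\qquad 0<\theta_j<1 .
\]
Nothing is lost by considering only such elements. Indeed, any $w$ becomes
elliptic when we replace $V$ by the image of $1-w$, and $W$ by the subgroup
generated by the reflections whose roots lie in this image.

Let $(B_t)_{0\le t\le1}$ be the standard Brownian bridge in $V$ from $0$ to
$0$. For $\tau=(\tau_1,\dots,\tau_n)\in\Red(w)$ the Gaussian vector
$\big(\alpha_k(B_{t_k})\big)_k$ has covariance matrix
\[
\Gamma_\tau(t)=\Big[\big(\min(t_j,t_k)-t_jt_k\big)
\langle\alpha_j,\alpha_k\rangle\Big]_{1\le j,k\le n}.
\]

\begin{theorem}[Cauchy identity for reflection groups]\label{th:cauchy}
Let $w\in W$ be elliptic and let $\OO\subseteq\Red(w)$ be stable. Then
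\begin{equation}\label{eq:cauchy}
\sum_{\tau\in\OO}\ \int\limits_{0<t_1<\dots<t_n<1}
\frac{dt_1\cdots dt_n}{\sqrt{\det\Gamma_\tau(t)}}
=\frac{|\OO|}{n!}\prod_{j=1}^n\frac{2\pi\theta_j}{\sqrt{\sin\pi\theta_j}} .
\end{equation}
\end{theorem}

By Kac's moment formula, the integral corresponding to $\tau$ equals
\[
(2\pi)^{n/2}\,\E\int_{t_1<\dots<t_n}dL^{1}_{t_1}\cdots dL^{n}_{t_n},
\]
where $L^k$ is the local time of $\alpha_k(B)$ at zero. Thus
\eqref{eq:cauchy} evaluates a sum of iterated Brownian local times on the
mirrors.

\begin{definition}
For $\OO\ne\emptyset$, the \emph{arc-sine law of $\OO$} is the distribution
of the pair $(\tau,t)$ whose density is $\det\Gamma_\tau(t)^{-1/2}$ divided
by the right-hand side of \eqref{eq:cauchy}. The \emph{marked bridge} is the
triple $(\tau,t,B)$ in which, given $(\tau,t)$, the bridge $B$ is conditioned
on $\alpha_k(B_{t_k})=0$ for all $k$.
\end{definition}

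\subsection{Quotient trees}
We recall the trees of Dykema and Haagerup \cite{DH1} in the form used by
\'Sniady \cite{PartI}. Fix $m\ge2$ and set $n=m-1$. Take a polygon with
$2ml$ oriented edges, arranged in $m$ ascending and $m$ descending runs of
length $l$ which alternate. Gluing ascending edges to descending edges along
a non-crossing pairing produces an oriented tree with $ml+1$ vertices. An
\emph{ordered tree} is such a pairing together with a total order on the
vertices which increases along the ascending runs. The generalized Cauchy
identity \cite{Sniady2002,PartI} says that
\begin{equation}\label{eq:count}
\text{there are exactly $m^{ml}$ ordered trees.}
\end{equation}

Let $(a,j)$ denote the vertex reached after $j$ steps of the $a$-th
ascending run, where $1\le a\le m$ and $0\le j\le l$. We call $j$ its
\emph{height}, and denote by $R(a,j)$ its position in the total order. Set
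\[
X^{(l)}_t=\left(\frac{R(a,\lfloor lt\rfloor)-mlt}{m\sqrt l}
\right)_{1\le a\le m},\qquad 0\le t\le1 .
\]
The runs $a\ne b$ \emph{collide} at height $j$ if $(a,j)=(b,j)$. A tree is
\emph{simple} if at each height at most one pair of runs collides. We shall
see that a simple tree has exactly $n$ collisions, at heights
$j_1<\dots<j_n$, and that the transpositions $\tau_1,\dots,\tau_n$ of the
colliding runs form a reduced factorization of the cycle
$c=(1,2,\dots,m)$. Here $W=S_m$ acts on
$V=\{x\in\R^m:x_1+\dots+x_m=0\}$.

\begin{theorem}[Multidimensional arc-sine law for trees]\label{th:trees}
Choose an ordered tree uniformly at random and let $l\to\infty$. The tree is
simple with probability tending to $1$, and
\[
\big(\tau,\ (j_1/l,\dots,j_n/l),\ X^{(l)}\big)
\]
converges in distribution, with the uniform topology on paths, to the marked
bridge of $\Red(c)$. In particular, the limit distribution of the rescaled
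heights of the collisions has density
\[
\frac{m^{3/2}}{(2\sqrt2\,\pi)^{m-1}}
\sum_{\tau\in\Red(c)}\frac1{\sqrt{\det\Gamma_\tau(t)}},
\qquad 0<t_1<\dots<t_{m-1}<1 .
\]
\end{theorem}

For $m=2$ this is the classical arc-sine density. For $m=3$ it is the
integrand of \eqref{eq:toy2} with $\varphi=\pi/3$, multiplied by
$9\sqrt3/(8\pi^2)$.

\subsection{How to generalize the cycle lemma?}
The last step in the proof of \eqref{eq:count} in \cite{PartI} is the cycle
lemma of Raney \cite{Raney}. To prove Theorem \ref{th:cauchy} we need a
replacement which applies to an arbitrary element $w$.

Let $y\in V$ lie on no mirror. For a reduced factorization $\tau$ we choose
the signs of the roots so that $\alpha_k(y)>0$, and we set
\[
K_\tau(y)=\{a_1\alpha_1+\dots+a_r\alpha_r:\ a_1,\dots,a_r>0\}.
\]
Given a second vector $y'$, the \emph{slope} of the reflection with root
$\alpha$ is $\alpha(y')/\alpha(y)$. The pair $(y,y')$ is \emph{generic} if
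different reflections have different slopes. A factorization is
\emph{increasing} if the slopes of $\tau_1,\dots,\tau_r$ increase.

\begin{theorem}[The main result]\label{th:main}
Let $w\in W$ be elliptic, let $\OO\subseteq\Red(w)$ be stable and let
$(y,y')$ be generic. Suppose that $\xi\in V$ lies in no proper subspace
spanned by roots. Then the number of pairs $(\tau,g)\in\OO\times W$ such
that $\tau$ is increasing and $g\xi\in K_\tau(y)$ is equal to
\[
\frac{|W|\,|\OO|}{n!}\ \theta_1\theta_2\cdots\theta_n .
\]
\end{theorem}

In particular, let $\xi$ be a random vector whose distribution is
$W$-invariant and gives no mass to hyperplanes. Whatever this distribution
is,
\begin{equation}\label{eq:distfree}
\sum_{\tau\in\OO\text{ increasing}}P\big(\xi\in K_\tau(y)\big)
=\frac{|\OO|}{n!}\,\theta_1\cdots\theta_n .
\end{equation}

\begin{remark}\label{rem:coxeter}
Let $W$ be irreducible, with exponents $e_j$ and Coxeter number $h$, and let
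$w$ be a Coxeter element. Then $\theta_j=e_j/h$ and
$|\Red(w)|=n!\,h^n/|W|$ (see \cite{Looijenga,CS}). For a suitable order the
only increasing factorization consists of simple reflections \cite{ABW}.
Theorem \ref{th:main} then says that the cone spanned by the simple roots
contains $e_1\cdots e_n$ points of a generic orbit. This is the theorem of
De Concini and Procesi \cite{DP}, in the form given by Denham \cite{Denham}
and by Bibikov and Zhgoon \cite{BZ}. In type $A$ it is the cycle lemma. In
type $B$ it is the theorem of Sparre Andersen \cite{SA} that a symmetric
continuous random walk stays positive for $n$ steps with probability
$\binom{2n}{n}4^{-n}$.

For other elements several cones may contribute, and only the total count is
independent of $\xi$. For example, the rotation by $2\pi k/p$ in the
dihedral group of order $2p$ gives the total $k(p-k)$.
\end{remark}

\subsection{Historical overview}

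\subsubsection{The triangular operator and the arc-sine law}
Dykema and Haagerup \cite{DH1} conjectured \eqref{eq:count} while testing
their triangular operator as a counterexample to the invariant subspace
conjecture. They later found invariant subspaces for it \cite{DH2}.
Counterexamples of other kinds have been announced recently
\cite{OpenAI,Claude,Badea}.

\'Sniady proved \eqref{eq:count} analytically \cite{Sniady2002} and
bijectively \cite{PartI}; see also \cite{PartII}. The stated aim of the
bijective approach was to describe the Brownian limit of the trees and to
obtain a multidimensional arc-sine law. These results were announced in
\cite{PartI} for a third part of the series, which to our knowledge has not
appeared. Theorem \ref{th:trees} provides such a limit and such a law. The
multidimensional arc-sine laws of \cite{BPY} and \cite{KVZ} concern other
objects, namely occupation times of Walsh's Brownian motion and convex hulls
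of random walks.

\subsubsection{Reflection groups}
The results closest to Theorem \ref{th:main} are those quoted in Remark
\ref{rem:coxeter}, which correspond to Coxeter elements. Reduced
factorizations of other elements are much less understood; see \cite{DLM}
for case-by-case results and a conjectural explanation. We know of no
earlier form of Theorem \ref{th:main} for general elements, or of Theorem
\ref{th:cauchy}. Our proofs do not use the classification of reflection
groups.

Several tools come from elsewhere. Orders by slope are reflection orders in
the sense of Dyer \cite{Dyer}. Relating factorizations to the degree of a
weighted homogeneous map is an idea of Lyashko and Looijenga
\cite{Looijenga}, although our map is a different one. The deformation in
Section \ref{sec:second} is the standard argument behind the
Duistermaat--Heckman formula \cite{DuHe}. The functions of Section
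\ref{sec:brown} are the lowest-order terms of the Bethe ansatz for delta
potentials on mirrors, due to Yang \cite{Yang}, Gutkin and Sutherland
\cite{GS}, and Heckman and Opdam \cite{HO}. We prove what we need about
them.

\subsection{Overview of this article}
Section \ref{sec:cones} contains a cancellation property of Hurwitz moves.
Theorem \ref{th:main} is proved in Section \ref{sec:main}, Theorem
\ref{th:cauchy} in Section \ref{sec:brown}, and Theorem \ref{th:trees} in
Section \ref{sec:trees}. The article \cite{PartI} also predicts that its
bijection converges to a path transformation related to that of Pitman. We
do not prove this; our results concern distributions.

\section{Factorizations and cones}\label{sec:cones}

\subsection{Partial products}
For $\tau=(\tau_1,\dots,\tau_r)\in\Red(w)$ we set
$w_k=\tau_1\cdots\tau_k$, $w_0=1$ and $\tilde\alpha_k=w_{k-1}\alpha_k$. Then
\begin{equation}\label{eq:jump}
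(w_{k-1}-w_k)x=2\alpha_k(x)\,\tilde\alpha_k,\qquad
(1-w)x=2\sum_k\alpha_k(x)\,\tilde\alpha_k .
\end{equation}
The vector $\tilde\alpha_k-\alpha_k$ is a combination of
$\alpha_1,\dots,\alpha_{k-1}$. Hence the roots of $\tau$ span the image of
$1-w$, and for elliptic $w$
\begin{equation}\label{eq:gram}
\det\big[\langle\alpha_j,\alpha_k\rangle\big]=2^{-n}\det(1-w)
=\prod_j\sin\pi\theta_j .
\end{equation}

\subsection{Orbits of a single Hurwitz move}
The $k$-th Hurwitz move permutes the finite set $\Red(w)$. It preserves the
plane $\Pi$ spanned by $\alpha_k,\alpha_{k+1}$, all the other roots, the Gram
determinant of the roots, and all partial products except $w_k$.

Let $\PP$ be an orbit of this move and fix an orientation of $\Pi$. Let $y$
lie on no mirror and take all roots positive on $y$. For $\tau\in\PP$ we
denote by $\sgn_y(\tau)=\pm1$ the orientation of the pair
$(\alpha_k,\alpha_{k+1})$.

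\begin{lemma}\label{lem:plane}
Let $\xi$ belong to the image of $1-w$, and suppose that its coordinates in
the basis of roots of each $\tau\in\PP$ are nonzero. Then
\[
\sum_{\tau\in\PP}\sgn_y(\tau)\,\mathbf 1\big[\xi\in K_\tau(y)\big]=0 .
\]
\end{lemma}

\begin{proof}
The coordinates of $\xi$ along the roots outside $\Pi$, and its component
$\xi_\Pi$ in $\Pi$, are the same for all $\tau\in\PP$. So it is enough to
work in $\Pi$. The consecutive pairs of roots in the orbit are
$(\gamma_1,\gamma_2),(\gamma_2,\gamma_3),\dots,(\gamma_p,\gamma_1)$. The
points $\gamma_j/\gamma_j(y)$ form a closed walk on the line
$\{v\in\Pi:\langle v,y\rangle=1\}$. If the ray through $\xi_\Pi$ misses this
line, every summand is zero. Otherwise the walk crosses the point of
intersection equally often in the two directions.
\end{proof}

\subsection{Independence of the order}
Let $\nu_\tau$ be the image of the Lebesgue measure on $(0,\infty)^r$ under
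$a\mapsto\sum a_k\alpha_k$, where the roots are positive on $y$. Its density
on the image of $1-w$ is the indicator of $K_\tau(y)$ divided by the square
root of the Gram determinant.

\begin{lemma}\label{lem:order}
For any $w\in W$ and any stable $\OO\subseteq\Red(w)$, the measure
\[
\nu_{\OO,C}=\sum_{\tau\in\OO\text{ increasing}}\nu_\tau
\]
depends on the generic pair $(y,y')$ only through the chamber $C$ containing
$y$.
\end{lemma}

\begin{proof}
Suppose first that $y$ is not orthogonal to any line which is the
intersection of two planes spanned by roots. For a plane $\Pi$ spanned by
roots, the slopes of two non-proportional roots in $\Pi$ coincide exactly
when $y'$ is orthogonal to the line $\Pi\cap y^\perp$. By our assumption,
different planes give different hyperplanes of such vectors $y'$. So we may
move $y'$ across these hyperplanes one at a time.

Near such a crossing the reflections with roots in $\Pi$ form an interval of
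the order by slope. Within this interval they are arranged by the angular
position of their positive roots. The crossing reverses this interval and
changes nothing else.

A reduced factorization has at most two roots in $\Pi$. It can gain or lose
the property of being increasing only if it has exactly two, in adjacent
positions $k,k+1$, and all other comparisons of its slopes are in the right
order. For each $k$ these factorizations form a union of orbits of the
$k$-th Hurwitz move. Those with one value of $\sgn_y$ are increasing before
the crossing, and those with the other value after it. By Lemma
\ref{lem:plane} the measure does not change.

The vectors $y$ considered so far are dense, and a small perturbation of a
generic pair does not change the order. Hence the measure is independent of
$y'$ for every $y\in C$, and it is locally constant in $y$. Since $C$ is
connected, the lemma follows.
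\end{proof}

\section{Proof of the cycle lemma}\label{sec:main}

We fix the data of Theorem \ref{th:main}. To each pair
$(\tau,g)\in\OO\times W$ we attach a cell of dimension $2n$ and a map from
this cell to the complexification $V_\C$. The boundaries of the cells
cancel, so the map has a degree. We compute the degree in two ways and obtain
the two sides of the theorem.

\subsection{The map $\zeta$}
Let $\Theta$ be the self-adjoint operator on $V_\C$ with spectrum in $(0,1)$
such that $e^{2\pi i\Theta}=w^{-1}$. Its eigenvalues are
$\theta_1,\dots,\theta_n$. Since $w$ is real, the complex conjugate of
$\Theta$ is $1-\Theta$. Hence $A=2\pi i(\Theta-\frac12)$ is a real operator,
and
\begin{equation}\label{eq:real}
e^{2\pi is\Theta}=e^{\pi is}e^{sA},\qquad s\in\R .
\end{equation}
For $\tau\in\OO$, $x\in V$ and $\psi\in\R^n$ we define
\begin{equation}\label{eq:zeta}
\zeta_\tau(x,\psi)=\sum_{k=1}^n\alpha_k(x)\,e^{2\pi i\psi_k\Theta}\tilde\alpha_k
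=\frac12\sum_{k=1}^ne^{2\pi i\psi_k\Theta}(w_{k-1}-w_k)x .
\end{equation}
Let $\Delta=\{\psi:0\le\psi_1\le\dots\le\psi_n\le1\}$.

\begin{lemma}\label{lem:indep}
For $\psi\in\Delta$ the vectors $e^{2\pi i\psi_k\Theta}\tilde\alpha_k$,
$1\le k\le n$, are linearly independent over $\C$. Consequently, there is
$\kappa>0$ such that $|\zeta_\tau(x,\psi)|\ge\kappa|x|$ on $V\times\Delta$.
\end{lemma}

\begin{proof}
We extend the functionals $\alpha_k$ linearly to $V_\C$. For $x\in V_\C$ and
$q\in\Z$ set
\[
\mu_q(x)=\sum_k\alpha_k(x)\,e^{2\pi i\psi_k(\Theta+q)}\tilde\alpha_k .
\]
We have to show that $\mu_0(x)=0$ implies $x=0$.

Put $\psi_0=0$, $\psi_{n+1}=1$, and define $Y_x:[0,1]\to V_\C$ by
\[
Y_x(s)=e^{2\pi is\Theta}w_kx\qquad\text{for }\psi_k<s<\psi_{k+1}.
\]
We integrate over each of these intervals and use \eqref{eq:jump}. The terms
coming from $s=0$ and $s=1$ cancel because $e^{2\pi i\Theta}w=1$. This gives
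\[
\widehat Y_x(q):=\int_0^1e^{2\pi iqs}Y_x(s)\,ds
=\frac1{\pi i}(\Theta+q)^{-1}\mu_q(x).
\]
Define $x'\in V_\C$ by $\alpha_k(x')=e^{2\pi i\psi_k}\alpha_k(x)$ for all
$k$. Then $\mu_{q-1}(x')=\mu_q(x)$.

The Hermitian product $\langle Y_x(s),Y_{x'}(s)\rangle=\langle x,x'\rangle$
does not depend on $s$. By Parseval's identity,
\begin{multline*}
0=\int_0^1\big\langle Y_x(s),e^{-2\pi is}Y_{x'}(s)\big\rangle\,ds
=\sum_{q\in\Z}\big\langle\widehat Y_x(q),\widehat Y_{x'}(q-1)\big\rangle\\
=\frac1{\pi^2}\sum_{q\in\Z}
\big\langle(\Theta+q)^{-1}(\Theta+q-1)^{-1}\mu_q(x),\mu_q(x)\big\rangle .
\end{multline*}
The spectrum of $\Theta$ lies in $(0,1)$, so the operator in the last sum is
positive definite for every $q\ne0$. If $\mu_0(x)=0$, all $\mu_q(x)$ must
therefore vanish. Then $Y_x=0$ almost everywhere, and $x=0$ because
$|Y_x(s)|=|x|$. The last assertion follows from the compactness of $\Delta$.
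\end{proof}

\subsection{The cells}
For $(\tau,g)\in\OO\times W$ write $g\xi=\sum_k\xi_k\alpha_k$. All $\xi_k$
are nonzero. The functions
\[
\rho_k=\xi_k\,\alpha_k(x),\qquad 1\le k\le n,
\]
do not depend on the signs of the roots and are linear coordinates on $V$. We
define the cell
\[
Z_{\tau,g}=\{(x,\psi)\in V\times\Delta:\ \rho_1,\dots,\rho_n\ge0\},
\]
oriented by $d\rho_1\wedge d\psi_1\wedge\dots\wedge d\rho_n\wedge d\psi_n$.
If $x$ lies on no mirror, all $\rho_k$ are nonnegative if and only if
$g\xi\in K_\tau(x)$. On this cell we consider the map $\zeta=\zeta_\tau$, as
well as
\[
\beta_0=\sum_k\rho_k\,d\psi_k,\qquad H_0=\sum_k\rho_k=\langle g\xi,x\rangle .
\]
The symbol $\int_\ZZ$ denotes the sum of the integrals over all
$|W|\,|\OO|$ cells.

A differential form is \emph{admissible} if it is obtained by sums and wedge
products from $\beta_0$, $d\beta_0$ and pull-backs by $(\zeta,H_0)$ of smooth
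forms on $V_\C\times\R$. The same expression must be used on every cell.

\begin{lemma}\label{lem:stokes}
Let $\eta$ be an admissible $(2n-1)$-form. Suppose that on each cell the
coefficients of $\eta$ and $d\eta$ decay exponentially in $|x|$. Then
$\int_\ZZ d\eta=0$.
\end{lemma}

\begin{proof}
We apply Stokes' theorem to each cell. There are three kinds of facets.

\emph{The facets $\rho_k=0$.} Here $\alpha_k(x)=0$, so $\zeta$, $H_0$ and
$\beta_0$ do not involve $\psi_k$. The restriction of $\eta$ is pulled back
from a space of dimension $2n-2$, hence it vanishes.

\emph{The facets $\psi_k=\psi_{k+1}$.} Fix $g$ and an orbit $\PP\subseteq\OO$
of the $k$-th Hurwitz move. On the hyperplane $\psi_k=\psi_{k+1}$ the partial
product $w_k$ cancels from \eqref{eq:zeta}. The form $\beta_0$ involves
$\rho_k,\rho_{k+1}$ only through
$\rho_k+\rho_{k+1}=\langle(g\xi)_\Pi,x\rangle$. Hence $\eta$ restricts to the
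same form on this hyperplane for all $\tau\in\PP$.

Let $x$ lie on no mirror and take the roots positive on $x$. The facet of
$Z_{\tau,g}$ has points above $x$ exactly when $g\xi\in K_\tau(x)$. In that
case all $\xi_j$ are positive, so $d\rho_1\wedge\dots\wedge d\rho_n$ has the
orientation of the basis $(\alpha_1,\dots,\alpha_n)$. This orientation is
$\sgn_x(\tau)$ times a sign which depends only on $\PP$ and $x$. By Lemma
\ref{lem:plane}, applied with $x$ in place of $y$, these facets cancel.

\emph{The facets $\psi_n=1$ and $\psi_1=0$.} Set
\begin{gather*}
\tau'=(\tau_n,\ \tau_n\tau_1\tau_n,\ \dots,\ \tau_n\tau_{n-1}\tau_n),
\qquad g'=\tau_ng,\\
x'=\tau_nx,\qquad\psi'=(\psi_n-1,\ \psi_1,\ \dots,\ \psi_{n-1}).
\end{gather*}
The sequence $\tau'$ is obtained from $\tau$ by Hurwitz moves, and
$(\tau,g)\mapsto(\tau',g')$ is a permutation of $\OO\times W$. The roots of
$\tau'$ are the images of $\alpha_n,\alpha_1,\dots,\alpha_{n-1}$ under
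$\tau_n$, so $\rho'=(\rho_n,\rho_1,\dots,\rho_{n-1})$. Therefore
$(x,\psi)\mapsto(x',\psi')$ preserves $\beta_0$, $H_0$ and the orientation.

It also preserves $\zeta$. Indeed, $w'_k=w_{k-1}\tau_n$ for $k\ge1$. Thus for
$k\ge2$ the $k$-th summand of $\zeta_{\tau'}(x',\psi')$ is the $(k-1)$-st
summand of $\zeta_\tau(x,\psi)$. The first summand equals
\[
\tfrac12e^{2\pi i\psi_n\Theta}\,w(1-\tau_n)\tau_nx
=\tfrac12e^{2\pi i\psi_n\Theta}(w_{n-1}-w_n)x .
\]
This map sends the facet $\psi_n=1$ of $Z_{\tau,g}$ onto the facet
$\psi'_1=0$ of $Z_{\tau',g'}$, and the two cells lie on opposite sides of it.
So these facets cancel as well.
\end{proof}

A compactly supported $2n$-form on $V_\C$ with integral zero is the
differential of a compactly supported form. By Lemmas \ref{lem:indep} and
\ref{lem:stokes} there is therefore a number $D$, the \emph{degree}, such
that
\begin{equation}\label{eq:degree}
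\int_\ZZ\zeta^*\varpi=D\int_{V_\C}\varpi
\end{equation}
for every compactly supported $2n$-form $\varpi$. Here $V_\C$ carries its
complex orientation. By dominated convergence, \eqref{eq:degree} also holds
for forms with Gaussian decay.

\subsection{The first computation of the degree}

\begin{lemma}\label{lem:first}
The degree $D$ is the number of pairs $(\tau,g)$ such that $\tau$ is
increasing and $g\xi\in K_\tau(y)$.
\end{lemma}

\begin{proof}
The real operator $N=\frac12e^{A/2}(1-w)$ is invertible and does not depend
on $\tau$. We shall count the preimages of the point
\[
z(\varepsilon)=N(iy-\varepsilon y')
\]
for small $\varepsilon>0$.

Fix $\tau$, and set $b_k=e^{A/2}\tilde\alpha_k$ and
$\psi^0=(\frac12,\dots,\frac12)$. By \eqref{eq:jump} and \eqref{eq:real},
\[
Nx=\sum_k\alpha_k(x)b_k,\qquad\zeta_\tau(x,\psi^0)=iNx .
\]
We claim that $(y,\psi^0)$ is the only preimage of $z(0)$ in
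$V\times\Delta$. For any preimage $(x,\psi)$, taking real parts gives
\[
\sum_k\alpha_k(x)\cos(\pi\psi_k)\,e^{\psi_kA}\tilde\alpha_k=0 .
\]
By Lemma \ref{lem:indep}, for each $k$ either $\psi_k=\frac12$ or
$\alpha_k(x)=0$. In both cases replacing $\psi_k$ by $\frac12$ does not
change $\zeta_\tau$. Hence $iNx=iNy$, so $x=y$. Since $\alpha_k(y)\ne0$ for
all $k$, we get $\psi=\psi^0$, as claimed.

Let $z_1,\dots,z_n$ be the complex coordinates of $\zeta_\tau$ in the basis
$(b_k)$. At the point $(y,\psi^0)$ we have
\begin{equation}\label{eq:diff}
\begin{split}
d\operatorname{Re}z_k&=-\pi\alpha_k(y)\,d\psi_k,\\
d\operatorname{Im}z_k&=d\alpha_k(x)+
(\text{a combination of }d\psi_1,\dots,d\psi_n).
\end{split}
\end{equation}
Thus $\zeta_\tau:V\times\R^n\to V_\C$ is a diffeomorphism near $(y,\psi^0)$.
The unique nearby preimage of $z(\varepsilon)$ satisfies
\[
x=y+O(\varepsilon),\qquad
\psi_k=\frac12+\frac\varepsilon\pi\,\frac{\alpha_k(y')}{\alpha_k(y)}
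+O(\varepsilon^2).
\]
The map $\zeta_\tau$ is proper on $V\times\Delta$, so for small $\varepsilon$
no other point of $V\times\Delta$ is a preimage. The point just found belongs
to $Z_{\tau,g}$ if and only if $\tau$ is increasing and $g\xi\in K_\tau(y)$.
In that case it is an interior point of the cell.

It remains to check its sign. By \eqref{eq:diff}, at $(y,\psi^0)$ we have
\[
\bigwedge_k d\operatorname{Re}z_k\wedge d\operatorname{Im}z_k
=\bigwedge_k\pi\alpha_k(y)\,d\alpha_k(x)\wedge d\psi_k
=\bigwedge_k\frac{\pi\rho_k}{\xi_k^2}\,d\rho_k\wedge d\psi_k .
\]
So each preimage lying in a cell has positive Jacobian. We conclude by
applying \eqref{eq:degree} to a form supported in a sufficiently small
neighbourhood of $z(\varepsilon)$.
\end{proof}

\subsection{The second computation of the degree}\label{sec:second}

\begin{lemma}\label{lem:second}
The degree is $D=|W|\,|\OO|\,\theta_1\cdots\theta_n/n!$.
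\end{lemma}

\begin{proof}
Let $a_j+ib_j$ now denote the coordinates of $\zeta$ in an orthonormal
eigenbasis of $\Theta$. Define
\[
\beta_1=\sum_j\frac{a_j\,db_j-b_j\,da_j}{2\pi\theta_j},\qquad H_1=|\zeta|^2 .
\]
For $0\le s\le1$ let $\beta_s=(1-s)\beta_0+s\beta_1$,
$H_s=(1-s)H_0+sH_1$ and $\omega_s=d\beta_s$. Consider
\[
I(s)=\frac1{n!}\int_\ZZ e^{-H_s}\,\omega_s^n .
\]
On each cell $H_0$ is bounded below by a positive multiple of $|x|$, and
$H_1\ge\kappa^2|x|^2$. Hence all forms appearing below decay exponentially,
uniformly in $s$.

The vector field $v=\sum_k\partial/\partial\psi_k$ satisfies
$v\zeta=2\pi i\Theta\zeta$. It follows directly that
\[
\iota_v\beta_s=H_s,\qquad\iota_v\omega_s=-dH_s
\]
for $s=0$ and $s=1$, hence for all $s$. Write
$\dot\beta=\beta_1-\beta_0$ and $\dot H=H_1-H_0$. The form
$\dot\beta\wedge\omega_s^n$ has degree $2n+1$, so it is zero. Contracting it
with $v$ gives
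$\dot H\,\omega_s^n=n\,dH_s\wedge\dot\beta\wedge\omega_s^{n-1}$. Therefore
\[
\frac{\partial}{\partial s}\big(e^{-H_s}\omega_s^n\big)
=n\,d\big(e^{-H_s}\,\dot\beta\wedge\omega_s^{n-1}\big).
\]
The form in the last bracket is admissible. By Lemma \ref{lem:stokes}, $I(s)$
is constant.

For $s=0$ each cell contributes
\[
\int_{(0,\infty)^n}e^{-\rho_1-\dots-\rho_n}\,d\rho\ \int_\Delta d\psi
=\frac1{n!},
\]
so $I(0)=|W|\,|\OO|/n!$. For $s=1$ formula \eqref{eq:degree} gives
\[
I(1)=D\prod_j\int_{\R^2}e^{-a^2-b^2}\,\frac{da\,db}{\pi\theta_j}
=\frac D{\theta_1\cdots\theta_n}.\qedhere
\]
\end{proof}

Lemmas \ref{lem:first} and \ref{lem:second} together prove Theorem
\ref{th:main}.

\section{Proof of the Cauchy identity}\label{sec:brown}

We show that the left-hand side of \eqref{eq:cauchy} is a Gaussian measure of
the cones from Theorem \ref{th:main}. The proof adds one reflection at a
time, so in Sections \ref{sec:mirror} and \ref{sec:last} the element $w$ need
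not be elliptic.

\subsection{Crossing a mirror}\label{sec:mirror}
Let $p_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$. For a stable set $\OO$ of reduced
factorizations of length $r$ and a chamber $C$ we define
\[
f_{\OO,C}(t,x)=\int p_t(x+\xi)\,\nu_{\OO,C}(d\xi),\qquad t>0,\ x\in V .
\]
This is a smooth solution of the heat equation. By Lemma \ref{lem:order},
\begin{equation}\label{eq:equiv}
f_{g\OO g^{-1},\,gC}(t,gx)=f_{\OO,C}(t,x)\qquad\text{for }g\in W .
\end{equation}
We set $u_\OO(t,x)=f_{\OO,C}(t,x)$ for $x\in C$. If $\OO$ consists of the
empty factorization, then $u_\OO(t,x)=p_t(x)$.

For $x\in C$ and $\xi$ in the support of $\nu_{\OO,C}$ we have
$\langle x,\xi\rangle\ge0$. Hence
\begin{equation}\label{eq:bound}
0\le u_\OO(t,x)\le\text{const}\cdot t^{r/2}\,p_t(x).
\end{equation}
For the same reason the derivatives of $f_{\OO,C}$ have Gaussian decay on
$C$, locally uniformly in $t>0$.

For a reflection $s$ we denote by $\OO_s$ the set of sequences $\tau'$ such
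that $(\tau',s)\in\OO$. It is again stable, possibly empty.

\begin{lemma}\label{lem:wall}
The function $u_\OO(t,\cdot)$ extends continuously to $V$. Let $r\ge1$, let
$s$ be the reflection in a wall of $C$, and let $\alpha$ be its root which is
positive on $C$. On this wall
\[
\partial_\alpha f_{\OO,C}-\partial_\alpha f_{\OO,sC}=-2u_{\OO_s}.
\]
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. Choose $y_0$ in the relative
interior of the wall. Choose $y'$ with $\alpha(y')>0$ so that the reflections
other than $s$ have distinct slopes with respect to $(y_0,y')$. For small
$\varepsilon>0$ we use the pair $(y_0+\varepsilon\alpha,y')$ for the chamber
$C$, and the pair $(y_0-\varepsilon\alpha,y')$ for $sC$. The reflections
other than $s$ have the same order and the same positive roots in both cases.
So the factorizations not containing $s$ contribute equally to $f_{\OO,C}$
and $f_{\OO,sC}$.

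For $C$ the reflection $s$ has the largest slope and its positive root is
$\alpha$. The increasing factorizations containing $s$ are therefore
$(\tau',s)$ with $\tau'\in\OO_s$ increasing. They contribute
\[
F(t,x)=\int_0^\infty f_{\OO_s,C}(t,x+a\alpha)\,da .
\]
For $sC$ the reflection $s$ has the smallest slope and its positive root is
$-\alpha$. By stability, $(s,\tau'')\in\OO$ if and only if
$\tau''\in s\OO_ss$. By \eqref{eq:equiv}, the contribution is
\[
\int_0^\infty f_{s\OO_ss,\,sC}(t,x-a\alpha)\,da=F(t,sx).
\]
Thus $f_{\OO,C}(t,x)-f_{\OO,sC}(t,x)=F(t,x)-F(t,sx)$. On the mirror this
difference vanishes, and its derivative in the direction $\alpha$ is
$2\partial_\alpha F=-2f_{\OO_s,C}$.

Finally, any two chambers whose closures contain a given point can be joined
by a sequence of adjacent chambers whose common walls contain that point.
This gives continuity everywhere.
\end{proof}

\subsection{Decomposition at the last marked time}\label{sec:last}
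We denote by $M_s$ the mirror of $s$, equipped with its Euclidean measure.

\begin{lemma}\label{lem:duhamel}
If $r\ge1$, then for all $t>0$ and $z\in V$
\[
u_\OO(t,z)=\sum_s\int_0^tdt'\int_{M_s}u_{\OO_s}(t',x)\,p_{t-t'}(z-x)\,dx ,
\]
where the sum runs over all reflections in $W$.
\end{lemma}

\begin{proof}
For $0<t'<t$ let $\Phi(t')=\int_Vu_\OO(t',x)\,p_{t-t'}(z-x)\,dx$. We
differentiate, use the heat equation, and apply Green's formula in each
chamber. The boundary terms containing the normal derivative of $p_{t-t'}$
cancel, because $u_\OO$ is continuous. By Lemma \ref{lem:wall}, the remaining
terms give
\[
\Phi'(t')=\sum_s\int_{M_s}u_{\OO_s}(t',x)\,p_{t-t'}(z-x)\,dx .
\]
By \eqref{eq:bound}, $\Phi(t')\to0$ as $t'\to0$. By continuity,
$\Phi(t')\to u_\OO(t,z)$ as $t'\to t$.
\end{proof}

\subsection{The value at the origin}
Let $w$ be elliptic. Applying Lemma \ref{lem:duhamel} $n$ times, we obtain
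\begin{multline*}
u_\OO(1,0)=\sum_{\tau\in\OO}\ \int\limits_{0<t_1<\dots<t_n<1}dt
\int_{M_{\tau_1}\times\dots\times M_{\tau_n}}\\
p_{t_1}(x_1)\,p_{t_2-t_1}(x_2-x_1)\cdots p_{1-t_n}(x_n)\,dx .
\end{multline*}
The inner integral is $p_1(0)$ times the density at zero of the vector
$\big(\alpha_k(B_{t_k})\big)_k$. It is therefore equal to
$(2\pi)^{-n}\det\Gamma_\tau(t)^{-1/2}$. So the left-hand side of
\eqref{eq:cauchy} is $(2\pi)^nu_\OO(1,0)$.

On the other hand, $u_\OO(1,0)=\int p_1\,d\nu_{\OO,C}$. By \eqref{eq:gram},
and by \eqref{eq:distfree} applied to a standard Gaussian vector,
\[
u_\OO(1,0)=\frac{|\OO|}{n!}\prod_j\frac{\theta_j}{\sqrt{\sin\pi\theta_j}} .
\]
This proves Theorem \ref{th:cauchy}.

\subsection{A common feature of the arc-sine laws}
The following property depends only on the dimension. For $n=1$ it describes
the classical arc-sine law.

\begin{proposition}
Let $(\tau,t)$ follow the arc-sine law of $\OO$. Let $(\lambda_k)$ be
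independent of it and uniform on the simplex $\lambda_k\ge0$,
$\lambda_1+\dots+\lambda_n=1$. Then $T=\sum_k\lambda_kt_k$ has the beta
distribution with parameters $(\frac n2,\frac n2)$.
\end{proposition}

\begin{proof}
For $a>0$ the substitution $t_k\mapsto at_k/(at_k+1-t_k)$ preserves the
domain of integration. It multiplies $\det\Gamma_\tau(t)^{-1/2}\,dt$ by
$a^{n/2}\prod_k(at_k+1-t_k)^{-1}$. Together with the classical formula
$\E(\sum\lambda_kc_k)^{-n}=\prod c_k^{-1}$ for $c_k>0$, this gives
\[
\E(aT+1-T)^{-n}=\E\prod_k(at_k+1-t_k)^{-1}=a^{-n/2}.
\]
Expanding in powers of $1-a$, we get $\E T^q=(n/2)_q/(n)_q$ in terms of
rising factorials. These are the moments of the beta distribution.
\end{proof}

\section{Proof of the limit theorem for trees}\label{sec:trees}

\subsection{Trees and factorizations}
Let $U_1,D_1,\dots,U_m,D_m$ be the ascending and descending runs in their
cyclic order. In a non-crossing pairing, the edges lying between two paired
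edges are paired among themselves. So paired edges join the same two heights.
For $1\le j\le l$ define $\pi_j\in S_m$ as follows: the edge of $U_a$ between
the heights $j-1$ and $j$ is glued to the corresponding edge of
$D_{\pi_j(a)}$. We also set $\pi_0(a)=a-1$ modulo $m$ and
$\pi_{l+1}(a)=a$.

The vertex of $U_a$ at height $j$ is identified with the vertices of
$D_{\pi_j(a)}$ and $D_{\pi_{j+1}(a)}$ at the same height. These relations
generate all identifications. Hence the vertices at height $j$ correspond to
the cycles of $\gamma_j=\pi_j^{-1}\pi_{j+1}$, and
\[
\gamma_0\gamma_1\cdots\gamma_l=c .
\]
Conversely, every such factorization of $c$ determines a pairing. The
quotient graph is connected and has $ml$ edges. It is a tree if and only if
it has $ml+1$ vertices, that is,
\[
\sum_j\big(m-\text{number of cycles of }\gamma_j\big)=m-1 .
\]
The quotient graph is a tree exactly when the pairing is non-crossing
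\cite{DH1}.

It follows that the pairings of simple trees correspond bijectively to the
choices of $\tau\in\Red(c)$ and $0\le j_1<\dots<j_n\le l$. The tree is
obtained from the $m$ chains $(a,0)<\dots<(a,l)$ by identifying $(a_k,j_k)$
with $(b_k,j_k)$, where $\tau_k=(a_k,b_k)$.

\subsection{The local limit theorem}
Take a uniformly random ordered tree and, independently, $ml+1$ independent
uniform points of $[0,1]$. Assign these points to the vertices in increasing
order, and let $x_{a,j}$ be the value at $(a,j)$. By \eqref{eq:count}, the
pairing and the values have constant joint density $(ml+1)!/m^{ml}$ on the
set where the values increase along all the chains.

On the event that the tree is simple we put
\[
t_k=\frac{j_k+\delta_k}{l+1},\qquad
z_{a,k}=\sqrt l\,\Big(x_{a,j_k}-\frac{j_k}l\Big),
\]
where the $\delta_k$ are additional independent uniform points of $[0,1]$.
The array $z$ lies in the subspace given by $z_{a_k,k}=z_{b_k,k}$ for all
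$k$. We equip this subspace with the Lebesgue measure in its $n^2$ free
coordinates.

Consider $l+1$ independent uniform points of $[0,1]$. Let $q_{l,t}$ be the
joint density of their order statistics with numbers $j_1+1,\dots,j_n+1$,
centred and scaled in the same way as $z$. Integrating out the other values
of one chain gives the factor $l^{n/2}q_{l,t}/(l+1)!$. The change of the
remaining variables to $z$ gives the factor $l^{-n^2/2}$. So $(\tau,t,z)$ has
the sub-probability density
\begin{equation}\label{eq:density}
\frac{(ml+1)!\,(l+1)^n\,l^{n/2}}{m^{ml}\,\big((l+1)!\big)^m}\
\prod_{a=1}^mq_{l,t}(z_{a,1},\dots,z_{a,n}).
\end{equation}

Fix $0<t_1<\dots<t_n<1$. The density $q_{l,t}$ is a rescaled Dirichlet
density. By Stirling's formula it converges pointwise to the joint density
$q_t$ of a one-dimensional Brownian bridge at the times $t_1,\dots,t_n$. By
the same formula, \eqref{eq:density} converges to
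\begin{equation}\label{eq:limit}
\frac{m^{3/2}}{(2\pi)^{n/2}}\prod_{a=1}^mq_t(z_{a,1},\dots,z_{a,n}).
\end{equation}

We now compute the total mass of \eqref{eq:limit}. Let $Z=(Z^1,\dots,Z^m)$
consist of independent Brownian bridges. The integral over $z$ of the product
in \eqref{eq:limit} is the density at zero of
$(Z^{a_k}_{t_k}-Z^{b_k}_{t_k})_k$. This vector has covariance
$2\Gamma_\tau(t)$, so the $(\tau,t)$-marginal of \eqref{eq:limit} is
\begin{equation}\label{eq:marginal}
\frac{m^{3/2}}{(2\sqrt2\,\pi)^n}\,\det\Gamma_\tau(t)^{-1/2}.
\end{equation}
For the cycle $c$ we have $\theta_j=j/m$ and
$\prod_j\sin\pi\theta_j=m/2^n$. Moreover $|\Red(c)|=m^{m-2}$ by a theorem of
D\'enes \cite{Denes}. The right-hand side of \eqref{eq:cauchy} is therefore
\[
\frac{m^{m-2}}{n!}\cdot(2\pi)^n\,\frac{n!}{m^n}\cdot\frac{2^{n/2}}{\sqrt m}
=\frac{(2\sqrt2\,\pi)^n}{m^{3/2}} .
\]
By Theorem \ref{th:cauchy}, \eqref{eq:limit} is a probability density, and
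\eqref{eq:marginal} is the density of the arc-sine law of $\Red(c)$.

Sub-probability densities which converge pointwise to a probability density
converge in $L^1$, by Scheff\'e's lemma. Hence the tree is simple with
probability tending to $1$, and $(\tau,t,z)$ converges in total variation.

\subsection{Convergence of the paths}
Given $\tau$, the heights $j_k$ and $z$, each chain is cut into $n+1$ pieces
at the heights $j_k$. The values on different pieces are independent, and on
each piece they are uniform order statistics in an interval. We apply the
invariance principle for the uniform quantile process to each piece. It shows
that the processes
\[
Z^{(l),a}_t=\sqrt l\,\big(x_{a,\lfloor lt\rfloor}-t\big),\qquad1\le a\le m,
\]
converge to independent bridges conditioned to take the values $z_{a,k}$ at
the times $t_k$. By \eqref{eq:limit}, the unconditional limit is the following:
$(\tau,t)$ has the arc-sine law and, given $(\tau,t)$, the process $Z$ is
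conditioned on $Z^{a_k}_{t_k}=Z^{b_k}_{t_k}$ for all $k$.

It remains to pass from the values to their positions in the total order. The
limit paths are continuous. So, uniformly in $u\in[0,1]$ and in probability,
\[
\#\{j:x_{b,j}\le u\}=lu-\sqrt l\,Z^{(l),b}_u+o(\sqrt l).
\]
We take $u=x_{a,\lfloor lt\rfloor}$ and sum over $b$. Only $n$ vertices belong
to two chains, hence
\[
R(a,\lfloor lt\rfloor)=mlt+m\sqrt l\,Z^{(l),a}_t
-\sqrt l\sum_bZ^{(l),b}_t+o(\sqrt l),
\]
uniformly in $t$ and in probability. Thus $X^{(l)}$ differs by $o(1)$ from the
orthogonal projection of $Z^{(l)}$ onto $V$. The projection of the conditioned
process $Z$ is the standard bridge in $V$ conditioned on
$\alpha_k(B_{t_k})=0$ for all $k$. This proves Theorem \ref{th:trees}.

\end{document}
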